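\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ts}{\theta^\star}
\newcommand{\tn}{\widehat{\theta}_n}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Sn}{\widehat{\Sigma}_n}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\su}[1]{\sum\nolimits_{#1}}
\newcommand{\as}[1]{\textbf{[#1]}}
\newcommand{\ap}[1]{\textbf{[#1$'$]}}

\begin{document}

\title{A short proof of the consistency and asymptotic normality\\ of the maximum pseudo-likelihood estimator\\ for stationary Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
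\maketitle

\begin{abstract}
We give a short proof of the theorems of Coeurjolly and Drouilhet on the maximum pseudo-likelihood estimator of a stationary Gibbs point process whose local energy need be neither stable nor linear in the parameter. The earlier proofs of asymptotic normality go through a central limit theorem for conditionally centered lattice fields. We replace this by one integration by parts applied to the characteristic function of the score. Apart from the Georgii--Nguyen--Zessin formula, only the ergodic theorem and the ergodic decomposition are needed, and second moments replace third moments. Three hypotheses that the original proofs use without stating them in the theorems are made explicit. Among them is a local domination of the second derivatives, and we show that the result is false if it is omitted. The Lennard-Jones models are treated as an application.
\end{abstract}

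\noindent\textbf{Keywords}: Gibbs point processes, pseudo-likelihood, integration by parts, central limit theorem, Lennard-Jones model.

\section{Introduction}

Gibbs point processes are the usual models for spatial patterns of interacting points. Their likelihood involves an intractable constant, so they are often fitted by the pseudo-likelihood of \citet{Bes74}, in the form given for point processes by \citet{JM91}. The behaviour of the resulting estimator in a large window is not a routine matter, because phase transitions may occur and no mixing rate is available in general.

After the work of \citet{JK94}, \citet{Mas95,Mas00} and \citet{BCD08}, strong consistency and asymptotic normality were obtained for general local energies by \citet{CD10}, referred to below as CD. These are the results we reprove. Two lines of earlier work serve as points of comparison.
\begin{itemize}
\item CD cut the score into a sum over square cells. They show that the terms are conditionally centered, bound their third moments, compute the limiting variance, and then invoke the central limit theorem of \citet{JK94}. They also rely on two theorems of \citet{Guy92} on minimum contrast estimators, on \citet{BCD08} for the positivity of the covariance, and on \citet{CL13} for its estimation.
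\item Central limit theorems for conditionally centered fields are proved in \citet{GK92}, \citet{JK94}, \citet{CJ98} and \citet{CL13}; see also \citet{Ded98}. The reduction to such a field requires a finite range. For pairwise exponential families of infinite range, \citet{CL17} established a further theorem, on arrays that are almost conditionally centered.
\end{itemize}

Our point is that the passage to a lattice field can be skipped. The score has the form $S=\sum_x h(x)-\int h\lambda\,dx$, where $\lambda$ is the conditional intensity. If $\delta_xF$ is the change in $F$ caused by adding a point at $x$, the Georgii--Nguyen--Zessin formula reads
\[
\E(SF)=\E\int h\,\lambda\,\delta_xF\,dx .
\]
We take for $F$ a complex exponential of $S$. The left side is then the derivative of the characteristic function, and the right side contains a spatial average to which the ergodic theorem applies. This gives the Gaussian limit and its variance at once (Proposition~\ref{prop-clt}), and the range of the interaction plays no part. The remaining steps are short as well. A one-sided bound gives consistency without a modulus of continuity, and Bessel's inequality gives the positivity of the covariance.

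The ingredients are known. The integration by parts was combined with Stein's method by \citet{Tor17}, who obtained quantitative limit theorems for, among others, inhibitory pair potentials of finite range. Characterizing the Gaussian law by a differential equation goes back to \citet{Ste72}, \citet{Tik80} and \citet{Bol82}, and this idea also underlies the lattice theorems of \citet{JK94} and \citet{CJ98}. A lattice-free expression for the covariance appears in \citet{CR13}. The one-sided bound is that of \citet{Wal49}, and bounding a variance from below by means of well separated cells is an idea of \citet{JK94} and \citet{BCD08}. Our contribution is to combine these ideas into a direct proof.

Section~\ref{sec-back} fixes the notation and states the classical facts we use. Section~\ref{sec-res} contains the theorems and compares their assumptions with those of CD. The Lennard-Jones models are treated in Section~\ref{sec-LJ}. The theorems are proved in Section~\ref{sec-proofs}.

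\section{Background and notation}\label{sec-back}

As in CD, we work in the plane.

\subsection{General notation, configuration space}

We write $|\cdot|$ for cardinality, area, or the uniform norm on $\R^2$, and $\|\cdot\|$ for the Euclidean norm of a vector or a matrix. Let $\mathcal B(x,\rho)=\{y:|y-x|<\rho\}$. A configuration $\varphi$ is a locally finite subset of $\R^2$. Its restriction to $\Lambda$ is $\varphi_\Lambda$, and its translate by $-x$ is $\tau_x\varphi$. A function $f(\varphi)$ is identified with the function $f(x,\varphi):=f(\tau_x\varphi)$. For a point process $\Phi$ we abbreviate
\[
\int_\Lambda f:=\int_\Lambda f(x,\Phi)\,dx,\qquad
\su{\Lambda} f:=\sum_{x\in\Phi_\Lambda}f(x,\Phi\setminus x),\qquad
\E f:=\E f(0,\Phi).
\]

Fix $\Dt>0$. For $i\in\Z^2$, let
\[
\Delta_i=\Dt i+[-\Dt/2,\Dt/2)^2,\qquad \Lb_i=\bigcup_{|j-i|\le1}\Delta_j,\qquad \Lb=\Lb_0 .
\]
The window is $\Lambda_n=\bigcup_{i\in I_n}\Delta_i$, where $I_n=\{i:|i|\le n\}$, and its area is $v_n$. In Theorem~\ref{thm-cons}, $(\Lambda_n)$ may be any sequence along which \eqref{erg} below holds, such as an increasing sequence of bounded convex sets exhausting the plane.

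\subsection{Gibbs point processes}

The model is specified by the local energy $V_\theta(x,\varphi)=V_\theta(\tau_x\varphi)$, the cost of inserting $x$ into $\varphi$. It is real-valued, as the differentiability assumptions of CD require. Put $\lambda_\theta=e^{-V_\theta}$. The law of $\Phi$ is a Gibbs measure for $\theta$ if, for each bounded $\Lambda$, the conditional law of $\Phi_\Lambda$ given $\Phi_{\Lambda^c}$ has a density with respect to the unit Poisson process on $\Lambda$ that is proportional to
\begin{equation}\label{dlr}
\{x_1,\dots,x_k\}\longmapsto\prod_{l=1}^k\lambda_\theta\big(x_l,\Phi_{\Lambda^c}\cup\{x_1,\dots,x_{l-1}\}\big).
\end{equation}
This density is positive. Hence, under every Gibbs measure, the law of $\Phi_\Lambda$ has the same null sets as the Poisson law. There are two model assumptions.
\begin{itemize}
\item[] \as{Mod-E} The set $\Theta\subset\R^p$ is compact, $\ts$ lies in its interior, and the law $P$ of $\Phi$ is a stationary Gibbs measure for $\ts$.
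\item[] \as{Mod-L} For some $D\le\Dt$, $V_\theta(0,\varphi)$ depends on $\varphi$ only through $\varphi_{\mathcal B(0,D)}$.
\end{itemize}
We write $\lambda=\lambda_{\ts}$. The general theorems rest on three classical facts.

\smallskip
\noindent\emph{The GNZ formula} \citep{Geo76,NZ79b}. For every measurable $f(x,\varphi)\ge0$, translation invariant or not,
\begin{equation}\label{gnz}
\E\sum_{x\in\Phi}f(x,\Phi\setminus x)=\E\int_{\R^2} f(x,\Phi)\lambda(x,\Phi)\,dx .
\end{equation}
Since $\lambda>0$, an almost sure property of $\Phi$ therefore also holds almost surely for $\Phi\cup x$, for almost every $x$.

\smallskip
\noindent\emph{The ergodic theorem} \citep{NZ79a}. If $P$ is ergodic, $\E|f|<\infty$ and $\E(|g|\lambda)<\infty$, then
\begin{equation}\label{erg}
v_n^{-1}\int_{\Lambda_n}f\to\E f,\qquad v_n^{-1}\su{\Lambda_n}g\to\E(g\lambda)\qquad\text{a.s. and in }L^1 .
\end{equation}
Similarly, if $Y_0$ is integrable and $Y_i=Y_0\circ\tau_{\Dt i}$, then $|I_n|^{-1}\sum_{i\in I_n}Y_i\to\E(Y_0|\mathcal J)$ almost surely, where $\mathcal J$ is the $\sigma$-field of events invariant under $\Dt\Z^2$.

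\smallskip
\noindent\emph{The ergodic decomposition} \citep{Pre76}. A stationary Gibbs measure is a mixture of ergodic stationary Gibbs measures for the same local energy.

\subsection{Example: Lennard-Jones models}\label{sec-ex}

Let $D\in(0,\infty]$ and let $\Theta$ be a compact subset of $\R\times(0,\infty)^2$. The LJ-type model is defined by
\[
V_\theta(x,\varphi)=\theta_1+\sum_{y\in\varphi}g_\theta(y-x),\qquad
g_\theta(y)=4\theta_2\Big(\frac{\theta_3^{12}}{\|y\|^{12}}-\frac{\theta_3^{6}}{\|y\|^{6}}\Big)\mathbf 1_{\|y\|<D}.
\]
For $D=\infty$ we keep only the configurations for which the series converges. For $D<\infty$ and $\Dt\ge D$, \as{Mod-L} holds. As in \citet{Mas95}, $P$ is taken to be a stationary tempered Gibbs measure. \citet{Rue70} proved that such measures exist and that their correlation functions satisfy $\rho_k\le\zeta^k$ for some constant $\zeta$.

\section{Asymptotic results for the maximum pseudo-likelihood estimator}\label{sec-res}

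\subsection{The estimator}

The maximum pseudo-likelihood estimator (MPLE) $\tn$ is any measurable minimizer over $\Theta$ of
\[
U_n(\theta)=v_n^{-1}\Big(\int_{\Lambda_n}\lambda_\theta+\su{\Lambda_n}V_\theta\Big).
\]
Let $\nabla$ denote differentiation in $\theta$, let $U_n^{(2)}=\nabla^2U_n$ and $h=\nabla V_{\ts}$, and put
\[
S_\Lambda(\theta)=\su{\Lambda}\nabla V_\theta+\int_\Lambda\nabla\lambda_\theta,\qquad
S_\Lambda=S_\Lambda(\ts)=\su{\Lambda}h-\int_\Lambda h\lambda,\qquad
A_\Lambda=\su{\Lambda}\|h\|+\int_\Lambda\|h\|\lambda .
\]
Thus $S_\Lambda(\theta)$ is minus the gradient of the log-pseudo-likelihood on $\Lambda$.

\subsection{Consistency of the MPLE}

\begin{itemize}
\item[] \ap{C1} $V_\theta$ is continuous in $\theta$, and $\E\sup_{\theta\in\Theta}\lambda_\theta<\infty$.
\item[] \ap{C2} For every $\theta\ne\ts$, $P(V_\theta\ne V_{\ts})>0$.
\end{itemize}

\begin{theorem}\label{thm-cons}
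Assume \as{Mod-E}, \ap{C1} and \ap{C2}. If $P$ is ergodic, or if \as{Mod-L} holds, then $\tn\to\ts$ almost surely. More generally, this is true whenever \ap{C2} holds for almost every ergodic component of $P$.
\end{theorem}

\subsection{Asymptotic normality of the MPLE}

\begin{itemize}
\item[] \ap{N1} $\E(A_{\Delta_0}^2)<\infty$.
\item[] \ap{N2} $V_\theta$ is $C^2$ on a ball $\mathcal V\subset\Theta$ centered at $\ts$, and $\E\big(\sup_{\mathcal V}\|\nabla^2\lambda_\theta\|+\lambda\sup_{\mathcal V}\|\nabla^2V_\theta\|\big)<\infty$.
\item[] \ap{N3} For every $y\ne0$, $P(y^Th\ne0)>0$.
\item[] \ap{N4} For every $y\ne0$, $y^TS_{\Lb}$ is not almost surely constant on the event $\overline\Omega$ that all the cells $\Delta_i$ with $1\le|i|\le2$ are empty.
\end{itemize}
Define $U^{(2)}=\E(\lambda hh^T)$ and
\[
\Sigma=\Dt^{-2}\sum_{|i|\le1}\E\big(S_{\Delta_0}S_{\Delta_i}^T\big),\qquad
\Sn(\theta)=v_n^{-1}\sum_{i,j\in I_n,\ |i-j|\le1}S_{\Delta_i}(\theta)S_{\Delta_j}(\theta)^T .
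\]

\begin{theorem}\label{thm-norm}
Assume \as{Mod-E}, \as{Mod-L}, \ap{C1}, \ap{C2} and \ap{N1}--\ap{N3}. If $P$ is ergodic, then, in distribution,
\begin{equation}\label{clt1}
v_n^{1/2}\,U^{(2)}(\tn-\ts)\to\mathcal N(0,\Sigma).
\end{equation}
If \ap{N4} also holds, then, whether or not $P$ is ergodic,
\begin{equation}\label{clt2}
v_n^{1/2}\,\Sn(\tn)^{-1/2}\,U_n^{(2)}(\tn)\,(\tn-\ts)\to\mathcal N(0,\mathbf I_p).
\end{equation}
\end{theorem}

\subsection{Comparison with the assumptions of CD}\label{sec-comp}

The conclusions are those of Theorems 1 and 2 of CD, whose assumptions are labelled \as{C1}--\as{C4} and \as{N1}--\as{N4}. Subject to points (a)--(c) below, they imply ours.
\begin{itemize}
\item \as{C1} includes $\E\lambda<\infty$, and \as{C4} says that $V_\theta$ is $C^1$ with $\E\max_\theta\|\nabla\lambda_\theta\|^2<\infty$. These give \ap{C1}, because $\sup_\theta\lambda_\theta\le\lambda+\operatorname{diam}(\Theta)\max_\theta\|\nabla\lambda_\theta\|$. We do not need \as{C3} or the rest of \as{C1}.
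\item Each of \as{C2}, \as{N3} and \as{N4} provides finitely many events of positive probability, such that the identity excluded by its primed version fails on every family made of one configuration from each event. That identity therefore cannot hold almost surely.
\item \as{N1} is misprinted in CD, where it contains an undefined argument $0^M$. We read it as it is used there: it is the expansion, by iteration of \eqref{gnz}, of the condition $\E(\su{\Delta}\|h\|)^3<\infty$. Together with \as{C4}, it gives \ap{N1}. Its one-point term $\E(\|h\|^3\lambda)<\infty$ is already enough when $\E|\Phi_{\Delta_0}|^4<\infty$, since H\"older's inequality gives
\begin{equation}\label{holder}
\E\Big(\su{\Delta_0}\|h\|\Big)^2\le\big(\E|\Phi_{\Delta_0}|^4\big)^{1/3}\big(\Dt^2\,\E(\|h\|^3\lambda)\big)^{2/3}.
\end{equation}
\end{itemize}

The proofs in CD use three hypotheses that are missing from the statements.

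\smallskip
\noindent(a) \emph{Ergodicity.} CD assume it from the first lines of their proofs. It cannot simply be dropped. Applying \eqref{clt1} to each component shows that the limit is in general a mixture of Gaussian laws. For consistency, take $\Theta=[-2,-1]\times[1,2]$, with $V_\theta=\theta_1$ on configurations of upper density greater than $1$ and $V_\theta=\theta_2$ on the others. The Poisson laws of intensities $e^{-\ts_1}$ and $e^{-\ts_2}$ are both Gibbs measures, and their mixture satisfies \as{C1}--\as{C4}. Yet for each realization $U_n$ depends on only one coordinate of $\theta$.

\smallskip
\noindent(b) \emph{The range of the maximum in} \as{C4}. CD apply the mean value theorem between points of $\Theta$, as we did above. The maximum must therefore be taken over the convex hull of $\Theta$, which changes nothing if $\Theta$ is convex.

\smallskip
\noindent(c) \emph{Domination.} As printed, \as{N2} asks that $\|\nabla^2V_\theta\|(\lambda_\theta+\lambda)$ and $\|\nabla\lambda_\theta\|^2$ be integrable for each fixed $\theta$ near $\ts$. Step 2 of the proof in CD needs a bound on $U_n^{(2)}(\theta)$ that is uniform in $\theta$. Our \ap{N2} is the bound displayed in that step, with the supremum placed inside the expectation. It is not implied by the printed \as{N2}, and Section~\ref{sec-cex} shows that \eqref{clt1} is false under the printed assumptions alone.

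\section{Application to the LJ-type model}\label{sec-LJ}

\begin{proposition}\label{prop-LJ}
For the model of Section~\ref{sec-ex}:
\begin{itemize}
\item[(i)] Theorem~\ref{thm-cons} applies for every $D\in(0,\infty]$;
\item[(ii)] Theorem~\ref{thm-norm} applies for $D<\infty$, including \eqref{clt2};
\item[(iii)] if $D=\infty$ and $P$ is ergodic, \eqref{clt1} holds with $\Sigma$ replaced by the matrix $\Gamma$ of Proposition~\ref{prop-clt}.
\end{itemize}
\end{proposition}

Parts (i) and (ii) are due to CD. In (iii) the estimator uses the points outside $\Lambda_n$. The edge effects of a computable version are the subject of \citet{CL17} and are not treated here.

Write $V_\theta=\theta_1+aX-bY$, where $a=4\theta_2\theta_3^{12}$, $b=4\theta_2\theta_3^6$, and $X$ and $Y$ are the sums of $\|y\|^{-12}$ and $\|y\|^{-6}$ over the points $y\in\Phi$ with $\|y\|<D$. Let $w(y)=\min(1,\|y\|^{-6})$ and $W=\sum_{y\in\Phi}w(y)$. The letters $c,C$ denote positive constants.

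\subsection{Integrability assumptions}

Expanding $e^{tW}=\prod_{y\in\Phi}(1+(e^{tw(y)}-1))$ and using Ruelle's bound gives $\E e^{tW}\le\exp(\zeta\int(e^{tw}-1)\,dy)<\infty$ for all $t>0$. Uniformly on $\Theta$ we have $V_\theta\ge cX-C(1+W)$, and the first two derivatives of $V_\theta$ are at most $C(1+X+W)$. For every $k$, therefore,
\begin{equation}\label{mom}
(1+X+W)^k\sup_\Theta\lambda_\theta\le C_ke^{CW},\quad\text{and the right side has moments of all orders.}
\end{equation}
This gives \ap{C1} and \ap{N2}. Since $|\Phi_{\Delta_0}|\le CW$, it also gives \ap{N1}, by \eqref{holder}.

\subsection{Identifiability assumptions}

The map $\theta\mapsto(\theta_1,a,b)$ is injective and has an invertible Jacobian. So $V_\theta-V_{\ts}$ for $\theta\ne\ts$, and $y^Th$ for $y\ne0$, are of the form $c_0+c_1X+c_2Y$ with $(c_0,c_1,c_2)\ne0$. Suppose that such a variable vanishes almost surely. Then it also vanishes at $\Phi\cup z$ for almost every $z$. Subtracting, $c_1\|z\|^{-12}+c_2\|z\|^{-6}=0$ for almost every $z$ with $\|z\|<D$. Hence $c_1=c_2=0$, and then $c_0=0$. This proves \ap{C2} and \ap{N3} for every Gibbs measure, and (i) follows.

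Let $D<\infty$, and suppose that \ap{N4} fails for some $y$, with $y^Th=c_0+c_1X+c_2Y$. Then $s=y^TS_{\Lb}$ satisfies $s(\varphi)=s(\emptyset)$ for Poisson-almost every $\varphi\subset\Delta_0$. For $\varphi=\{z,z'\}$ with $r=\|z-z'\|<D$, the sum in $s$ equals $2(c_0+c_1r^{-12}+c_2r^{-6})$, and the integral is bounded by \eqref{mom}. Letting $r\to0$ gives $c_1=c_2=0$. With $f=e^{-g_{\ts}}-1$, we then have, for almost every $(z,z')$,
\[
0=s(\{z,z'\})-s(\{z\})-s(\{z'\})+s(\emptyset)=-c_0e^{-\ts_1}\int_{\R^2} f(x-z)f(x-z')\,dx .
\]
The integral tends to $\int f^2>0$ as $z'\to z$. So $c_0=0$, a contradiction, and (ii) follows.

\subsection{Infinite range}

Write $g=g_{\ts}$ and $\nabla g=\nabla g_{\ts}$. For $\Lambda\ni0$,
\[
S_\Lambda(\Phi\cup0)-S_\Lambda(\Phi)=h+\sum_{y\in\Phi_\Lambda}\nabla g(y)-\int_\Lambda\Big(h(y,\Phi)(e^{-g(y)}-1)+\nabla g(y)e^{-g(y)}\Big)\lambda(y,\Phi)\,dy .
\]
Since $|e^{-g}-1|+\|\nabla g\|e^{-g}\le Cw$, the right side converges absolutely as $\Lambda\uparrow\R^2$, and it is bounded by
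\[
\alpha=C(1+X+W)+C\int_{\R^2}w(y)\big(1+\|h(y,\Phi)\|\big)\lambda(y,\Phi)\,dy .
\]
By \eqref{mom}, stationarity and the Cauchy--Schwarz inequality, $\E(\|h\|\lambda\alpha)<\infty$. So Proposition~\ref{prop-clt} applies. Step 2 of Section~\ref{sec-pf2}, which does not use \as{Mod-L}, then gives (iii). \qed

\section{Annex: proofs of Theorems \ref{thm-cons} and \ref{thm-norm}}\label{sec-proofs}

We may assume that $P$ is ergodic. Indeed, an expectation that is finite under $P$ is finite under almost every ergodic component. Under \as{Mod-L}, the conditions \ap{C2}, \ap{N3} and \ap{N4} concern only the null sets of the law of $\Phi$ in a bounded region, and these are the same for all Gibbs measures. Finally, both almost sure convergence and convergence in distribution to $\mathcal N(0,\mathbf I_p)$ pass from the components to the mixture.

For a function $F$ of the configuration, let $\delta_xF=F(\Phi\cup x)-F(\Phi)$.

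\begin{lemma}[Integration by parts]\label{lem-ibp}
For $\Lambda$ bounded and $F$ measurable,
\begin{equation}\label{abs}
\E(A_\Lambda|F|)=\E\int_\Lambda\|h(x,\Phi)\|\,\lambda(x,\Phi)\big(|F(\Phi\cup x)|+|F(\Phi)|\big)\,dx .
\end{equation}
If this quantity is finite, then
\begin{equation}\label{ibp}
\E(S_\Lambda F)=\E\int_\Lambda h(x,\Phi)\,\lambda(x,\Phi)\,\delta_xF\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{gnz} to $\mathbf 1_\Lambda(x)h(x,\varphi)F(\varphi\cup x)$, first in norm and then as it stands.
\end{proof}

The next proposition takes the place of the central limit theorem for lattice fields.

\begin{proposition}\label{prop-clt}
Let $P$ be ergodic and $\E(\|h\|\lambda)<\infty$. Assume that, almost surely, $\|\delta_0S_\Lambda\|\le\alpha$ for all squares $\Lambda\ni0$ and $\delta_0S_\Lambda\to\xi$ as $\Lambda\uparrow\R^2$, where $\E(\|h\|\lambda\alpha)<\infty$. Then $v_n^{-1/2}S_{\Lambda_n}\to\mathcal N(0,\Gamma)$ in distribution, where $\Gamma$ is the symmetric part of $\E(\lambda h\xi^T)$.
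\end{proposition}

\begin{proof}
Replacing $h$ by $y^Th$, we may assume that $h$ is real-valued. Put $\sigma^2=\E(h\lambda\xi)$, $T_n=v_n^{-1/2}S_{\Lambda_n}$ and $\psi_n(t)=\E e^{\ii tT_n}$. By \eqref{ibp} with $F=e^{\ii tT_n}$,
\[
\psi_n'(t)=\ii\,\E\big(T_ne^{\ii tT_n}\big)=-\E\Big(e^{\ii tT_n}\,\frac1{v_n}\int_{\Lambda_n}h(x,\Phi)\lambda(x,\Phi)\,\eta_n(\delta_xS_{\Lambda_n})\,dx\Big),
\]
where $\eta_n(s)=-\ii v_n^{1/2}\big(e^{\ii ts/v_n^{1/2}}-1\big)$. Note that $|\eta_n(s)|\le|ts|$, and that $\eta_n(s_n)\to ts$ whenever $s_n\to s$.

Compare $\eta_n(\delta_xS_{\Lambda_n})$ with $t\xi(x,\Phi)$. Since $\Lambda_n=(2n+1)\Delta_0$, we can set $x=(2n+1)u$ and translate $x$ to the origin. This gives
\begin{align*}
|\psi_n'(t)+t\sigma^2\psi_n(t)|\le{}&|t|\;\E\Big|\frac1{v_n}\int_{\Lambda_n}h\lambda\xi-\sigma^2\Big|\\
&+\frac1{|\Delta_0|}\int_{\Delta_0}\E\Big(|h|\lambda\,\big|\eta_n\big(\delta_0S_{(2n+1)(\Delta_0-u)}\big)-t\xi\big|\Big)\,du .
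\end{align*}
The first term tends to $0$ by \eqref{erg}. The second tends to $0$ by dominated convergence, because $(2n+1)(\Delta_0-u)\uparrow\R^2$ for $u$ in the interior of $\Delta_0$. Each term is at most $2|t|\,\E(|h|\lambda\alpha)$. Therefore
\[
e^{\sigma^2t^2/2}\psi_n(t)-1=\int_0^te^{\sigma^2s^2/2}\big(\psi_n'(s)+s\sigma^2\psi_n(s)\big)\,ds\longrightarrow0 .
\]
So $\psi_n(t)\to e^{-\sigma^2t^2/2}$, and $\sigma^2\ge0$ because $|\psi_n|\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-cons}}

Fix $\theta\ne\ts$. Let $\underline\lambda_r$ and $\overline\lambda_r$ be the infimum and the supremum of $\lambda_{\theta'}$ over the $\theta'\in\Theta$ with $\|\theta'-\theta\|<r$. For all such $\theta'$,
\[
U_n(\theta')-U_n(\ts)\ge\frac1{v_n}\int_{\Lambda_n}(\underline\lambda_r-\lambda)+\frac1{v_n}\su{\Lambda_n}\log\frac{\lambda}{\overline\lambda_r}
\ \xrightarrow{\text{a.s.}}\ K_r:=\E\Big(\underline\lambda_r-\lambda+\lambda\log\frac{\lambda}{\overline\lambda_r}\Big).
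\]
Here $\lambda\log(\lambda/\overline\lambda_r)\ge-\sup_\Theta\lambda_{\theta'}$, which is integrable. So \eqref{erg} applies after truncation from above, and $K_r\in(-\infty,+\infty]$.

As $r\downarrow0$, the variable in the last expectation increases to $\lambda_\theta-\lambda-\lambda\log(\lambda_\theta/\lambda)$. This limit is nonnegative and vanishes only when $\lambda_\theta=\lambda$. By \ap{C2} and monotone convergence, $K_r>0$ for some $r$. Almost surely, then, $\tn$ is eventually outside the ball of center $\theta$ and radius $r$. For each $\varepsilon>0$, finitely many such balls cover the compact set $\{\theta\in\Theta:\|\theta-\ts\|\ge\varepsilon\}$. \qed

\subsection{Proof of Theorem \ref{thm-norm}}\label{sec-pf2}

\noindent\emph{Step 1. Asymptotic normality of the score.}
Let $B=\mathcal B(0,\Dt)$. By \as{Mod-L}, $\delta_0S_\Lambda=\delta_0S_{\Lambda\cap B}$. We may therefore take $\xi=\delta_0S_B$ and $\alpha=A_B(\Phi\cup0)+A_B(\Phi)$ in Proposition~\ref{prop-clt}. For $x\in\Delta_0$ we have $x+B\subset\Lb$, so that $\xi(x,\Phi)=\delta_xS_{\Lb}$ and $\alpha(x,\Phi)\le A_{\Lb}(\Phi\cup x)+A_{\Lb}(\Phi)$. Lemma~\ref{lem-ibp} and \ap{N1} give
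\[
\Dt^2\,\E(\|h\|\lambda\alpha)\le\E(A_{\Delta_0}A_{\Lb})<\infty,\qquad
\Dt^2\,\E(\lambda h\xi^T)=\E\big(S_{\Delta_0}S_{\Lb}^T\big)=\Dt^2\,\Sigma .
\]
The matrix $\Sigma$ is symmetric by stationarity. Hence $v_n^{-1/2}S_{\Lambda_n}\to\mathcal N(0,\Sigma)$.

\medskip
\noindent\emph{Step 2. Convergence of the Hessian and proof of \eqref{clt1}.}
By \ap{N2} we may differentiate under the integral sign, and
\[
U_n^{(2)}(\theta)=v_n^{-1}\Big(\int_{\Lambda_n}\nabla^2\lambda_\theta+\su{\Lambda_n}\nabla^2V_\theta\Big).
\]
Since $\nabla^2\lambda_{\ts}+\lambda\nabla^2V_{\ts}=\lambda hh^T$, \eqref{erg} gives $U_n^{(2)}(\ts)\to U^{(2)}$, which is invertible by \ap{N3}. Taking the suprema over $\|\theta-\ts\|\le r$, \eqref{erg} also gives, almost surely,
\[
\limsup_n\,\sup_\theta\|U_n^{(2)}(\theta)-U^{(2)}\|\le\E\Big(\sup_\theta\|\nabla^2\lambda_\theta-\nabla^2\lambda_{\ts}\|+\lambda\sup_\theta\|\nabla^2V_\theta-\nabla^2V_{\ts}\|\Big).
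\]
The right side tends to $0$ with $r$, by dominated convergence. By Theorem~\ref{thm-cons}, $U_n^{(2)}$ therefore converges to $U^{(2)}$ uniformly on the segment $[\ts,\tn]$. For large $n$ the point $\tn$ is interior to $\Theta$, so
\[
0=v_n^{1/2}\nabla U_n(\tn)=v_n^{-1/2}S_{\Lambda_n}+\big(U^{(2)}+o(1)\big)\,v_n^{1/2}(\tn-\ts).
\]
With Step 1, this proves \eqref{clt1}. To obtain \eqref{clt2}, it remains to show that $\Sigma$ is positive definite and that $\Sn(\tn)\to\Sigma$ in probability.

\medskip
\noindent\emph{Step 3. Positivity of $\Sigma$.}
Fix $y\ne0$ and replace $h$ by $y^Th$, so that $\Sigma$ becomes a number $\sigma^2$. By \eqref{ibp},
\[
\E S_{\Lambda_n}^2=\int_{\Lambda_n}\E\big(h(x,\Phi)\lambda(x,\Phi)\,\delta_xS_{\Lambda_n}\big)\,dx .
\]
The integrand is bounded and equals $\sigma^2$ on $\Lambda_{n-1}$, so $v_n^{-1}\E S_{\Lambda_n}^2\to\sigma^2$.

Let $W_i=S_{\Lb_i}-\E(S_{\Lb_i}|\Phi_{\Delta_i^c})$ and $m=\E W_0^2$. By \eqref{dlr} and \as{Mod-L}, the conditional expectation depends only on the cells $\Delta_j$ with $1\le|j-i|\le2$. In particular it is constant on $\overline\Omega$ when $i=0$, so $m>0$ by \ap{N4}.

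The variable $W_i$ is orthogonal to every square integrable function of $\Phi_{\Delta_i^c}$. Such functions include $W_j$ for $|j-i|\ge3$, and $S_{\Lambda_n\setminus\Lb_i}$. Thus the $W_i$ with $i\in I_{n-1}\cap3\Z^2$ are orthogonal, and each satisfies $\E(S_{\Lambda_n}W_i)=m$. Bessel's inequality gives $\E S_{\Lambda_n}^2\ge m\,|I_{n-1}\cap3\Z^2|$. Hence $\sigma^2\ge m/(9\Dt^2)>0$.

\medskip
\noindent\emph{Step 4. Convergence of $\Sn(\ts)$.}
Ergodicity of $P$ does not imply ergodicity under $\Dt\Z^2$, so we compare $\Sn(\ts)$ with a continuous average. Let $Y_i$ be a fixed entry of the integrable matrix $S_{\Delta_i}S_{\Lb_i}^T-\int_{\Delta_i}\lambda h\xi^T$. If $G$ is a bounded function of $\Phi_{\Delta_0^c}$, then \eqref{ibp} with $F=GS_{\Lb}^T$ gives $\E(GY_0)=0$.

The averages $|I_n|^{-1}\sum_{i\in I_n}Y_i$ converge almost surely to $L=\E(Y_0|\mathcal J)$. Only finitely many $Y_i$ depend on $\Phi_{\Delta_0}$, so $L$ is almost surely equal to a function of $\Phi_{\Delta_0^c}$. Therefore $\E|L|=\E(Y_0\operatorname{sgn}L)=0$. Applying \eqref{erg} to $\lambda h\xi^T$, we get
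\[
v_n^{-1}\sum_{i\in I_n}S_{\Delta_i}S_{\Lb_i}^T\to\Sigma .
\]
The left side differs from $\Sn(\ts)$ by boundary terms whose $L^1$ norm is $O(1/n)$.

\medskip
\noindent\emph{Step 5. Replacing $\ts$ by $\tn$.}
Let $M_i=\int_{\Delta_i}\sup_{\mathcal V}\|\nabla^2\lambda_\theta\|+\su{\Delta_i}\sup_{\mathcal V}\|\nabla^2V_\theta\|$. By \ap{N2} and \eqref{gnz}, $\E M_0<\infty$. When $\tn\in\mathcal V$, the mean value inequality gives
\[
e_n^2:=\frac1{v_n}\sum_{i\in I_n}\|S_{\Delta_i}(\tn)-S_{\Delta_i}\|^2\le v_n\|\tn-\ts\|^2\cdot\frac{\sum_{i\in I_n}M_i}{v_n}\cdot\frac{\max_{i\in I_n}M_i}{v_n}.
\]
The first two factors are $O_P(1)$. The third is $o_P(1)$, because $|I_n|\,P(M_0>\varepsilon v_n)\to0$ for every $\varepsilon>0$. Moreover $z_n^2:=v_n^{-1}\sum_{i\in I_n}\|S_{\Delta_i}\|^2$ is $O_P(1)$. By the Cauchy--Schwarz inequality,
\[
\|\Sn(\tn)-\Sn(\ts)\|\le9e_n(e_n+2z_n)=o_P(1).
\]
Slutsky's lemma now gives \eqref{clt2}. \qed

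\subsection{Pointwise integrability of the second derivatives is not enough}\label{sec-cex}

This subsection only justifies point (c) of Section~\ref{sec-comp}. Let $\Theta=[-1,1]$, $\ts=0$ and $\Dt=1$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
\[
\lambda_\theta(x,\varphi)=e^{-\theta}\prod_{y\in\varphi,\ 0<\|y-x\|<1}\gamma_\theta(\|y-x\|),\qquad
\gamma_\theta(r)=e^{-1/r}+\tfrac12|\theta|\,\chi\big(|\theta|e^{1/(4r)}\big)\in(0,1).
\]
This is a repulsive pair potential of finite range, so stationary Gibbs measures exist \citep{Pre76}. Let $P$ be an ergodic one. Since $\lambda\le1$, the number $N$ of points in the unit disc has moments of all orders.

\smallskip
\noindent\emph{The printed assumptions of CD hold.} The function $\gamma_\theta(r)$ is smooth in $\theta$, with a first derivative bounded uniformly in $(\theta,r)$. So $|\nabla\lambda_\theta|\le C(1+N)$, which gives \as{C3} and \as{C4}. For fixed $\theta\ne0$, the functions $1/\gamma_\theta$ and $\nabla^2\gamma_\theta$ are bounded in $r$, so $V_\theta$ and its first two derivatives are at most $C_\theta(1+N)$. At $\theta=0$ we have $h=1$, $\nabla^2V_0=0$ and $0\le V_0\lambda\le1$. This gives \as{C1}, \as{N1}, \as{N2} and \as{N3}. For \as{C2}, use the event $\{N=0\}$, on which $V_\theta=\theta$. For \as{N4}, use $S_{\Lb}(\{z\})-S_{\Lb}(\emptyset)\ge1$ for $z\in\Delta_0$.

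Steps 1 and 3 do not use \ap{N2}. They show that $S_{\Lambda_n}=O_P(v_n^{1/2})$ and $\Sigma>0$. If \eqref{clt1} held, $\tn$ would thus belong to $J_n=\{\theta:1\le v_n^{1/2}|\theta|\le2\}$ with a probability bounded away from $0$.

\smallskip
\noindent\emph{That probability tends to $0$.} For $\theta\in J_n$, the inequality $\gamma_\theta(r)\ne\gamma_0(r)$ forces $\gamma_0(r)<\theta^4\le16v_n^{-2}$. By \eqref{gnz}, the expected number of pairs of points at such a distance, one of them in $\Lambda_n$, is $O(1/v_n)$. So, with probability tending to $1$, for all $\theta\in J_n$,
\[
\su{\Lambda_n}V_\theta=\su{\Lambda_n}V_0+\theta\,|\Phi_{\Lambda_n}| .
\]
Next, $e^\theta\lambda_\theta\ge\lambda$ everywhere. Let $r_n=1/(4\log(2v_n^{1/2}))$. Then $e^\theta\lambda_\theta=\lambda+|\theta|/2$ on the disc of radius $r_n$ around any point of $\Phi$ that has no other point within distance $2$. By \eqref{erg}, $\Lambda_{n-1}$ eventually contains at least $cv_n$ such points. Using $e^{-\theta}\ge1-\theta$, we obtain, with probability tending to $1$ and for some $c'>0$,
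\[
v_n\big(U_n(\theta)-U_n(0)\big)\ge\theta S_{\Lambda_n}+c'|\theta|\,v_nr_n^2>0\qquad\text{for all }\theta\in J_n .
\]
Hence $P(\tn\in J_n)\to0$, and \eqref{clt1} fails.

\end{document}
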